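\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Bi-orderable groups with relative property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a finitely presented bi-orderable group which has property (T)
relative to its infinite cyclic center. We deduce that every countable
bi-ordered group embeds, with its order, in a normal convex subgroup $N$ of a
finitely generated bi-ordered group $\Gamma$ such that $(\Gamma,N)$ has relative
property (T).
\end{abstract}

\maketitle

\section*{Introduction}

A group is bi-orderable if it has a total order invariant under multiplication on
both sides. Torsion-free nilpotent groups, free groups, pure braid groups and
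Thompson's group $F$ are the classical examples. Burillo and Gonz\'alez-Meneses
\cite{BGM} combined the last two, proving that the pure braided Thompson's group
$BF$, an extension of $F$ by a direct limit of pure braid groups, is bi-orderable.
Ishida \cite{Ishida} carried their method over to the Thompson-like groups of
Witzel and Zaremsky \cite{WZ}.

A recurring problem about ordered groups is to decide how much rigidity, in the
sense of Kazhdan, an order allows; see \cite{NavasICM}. A nontrivial finitely
generated bi-orderable group maps onto $\Z$, so it never has property (T). What
remains to be decided is whether it can have property (T) {\it relative} to a
nontrivial subgroup. The standard example of this property, $F_2\ltimes\Z^2$ with
$F_2$ free of finite index in $SL_2(\Z)$, is left-orderable but not bi-orderable.
This led Navas \cite[\S5.2.4]{Navas} to ask whether a finitely generated
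bi-orderable group can fail to have the Haagerup property.

Taken literally, that question can be answered with a theorem of Chifan and Ioana
\cite{CI}. If a free group $\Phi$ of finite rank maps onto $Q=F_2\ltimes\Z^2$, then
$\Z[Q]\rtimes\Phi$ is bi-orderable and does not have the Haagerup property. But, as
explained in \cite{CI}, such groups have relative property (T) with respect to no
infinite subgroup. We know of no earlier example of a bi-orderable group which has
it with respect to a nontrivial subgroup.

In this paper we show that such groups exist, and that there is no restriction at
all on the subgroup. We replace the pure braid groups in $BF$ by the groups of
unitriangular integer matrices. The result is a finitely presented bi-orderable
group $UF$ without non-abelian free subgroups, and Theorem~\ref{T:UF} says that
it has property (T) relative to its center, which is infinite cyclic. Our main
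result, Theorem~\ref{T:main}, is built on this example. It says that {\it every
countable bi-ordered group embeds, preserving the order, in a normal convex
subgroup $N$ of a finitely generated bi-ordered group $\Gamma$ such that
$(\Gamma,N)$ has relative property} (T). Every countable torsion-free abelian group
occurs, moreover, as a central subgroup with relative property (T). The quotient
is subject to a restriction: if $N\neq 1$, then $\Gamma/N$ is never amenable.

The proof of Theorem~\ref{T:UF} starts like the arguments of Burger \cite{Burger}
and Shalom \cite{Shalom} for $SL_2(\Z)\ltimes\Z^2$, with almost invariant measures
on the dual of an abelian normal subgroup. Those arguments play upper and lower
triangular matrices against each other, and a bi-order only admits one of the two
kinds. With one kind we can still show that a typical character has coordinates
which grow geometrically along the dyadic rationals. Growth of this sort can only
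last for finitely many steps, so it singles out a finite binary tree, and this
tree turns out to have an almost $F$-invariant distribution. That contradicts the
non-amenability of $F$, recently proved by OpenAI \cite{OpenAI}, which is the only
deep result we use. The passage from measures on trees to amenability is familiar
from the work of Moore \cite{Moore}, and the non-amenability of $F$ has been used
by Fujiwara \cite{Fujiwara} to obtain a different rigidity property, the failure of
weak amenability.

Section 1 introduces the group $UF$. Section 2 contains what we need about
orderings and about relative property (T). The theorems are proved in Section 3.

\section{The unitriangular Thompson's group}

Let $D=\Z[\frac12]\cap[0,1]$. Thompson's group $F$ consists of the increasing
piecewise-linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all in
$D$, and with slopes in $2^{\Z}$. The product is composition. The following facts
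are standard, see \cite{CFP}.

The group $F$ is finitely presented, has trivial center and has no non-abelian
free subgroups. For every $k$ it is transitive on the increasing $k$-tuples of
$D\setminus\{0,1\}$. Given $x<y$ in $D$, there is an increasing piecewise-linear
homeomorphism $[0,1]\to[x,y]$ which sends $D$ onto $D\cap[x,y]$ and conjugates $F$
to the subgroup $F_{[x,y]}$ of elements supported in $[x,y]$.

By a {\it tree} we mean a finite rooted binary tree, seen as a collection of
intervals: the root is $[0,1]$, and each node is either a leaf or has its two
halves as children. The leaves subdivide $[0,1]$. The union of two trees is a
tree, and each of its leaves is a leaf of one of the two. If $T_-$ and $T_+$ have
the same number of leaves, we write $(T_-,T_+)$ for the element of $F$ which maps
the leaves of $T_-$ affinely, and in order, onto those of $T_+$. Every $g\in F$ has
this form. If $g=(T_-,T_+)$ and $T\supseteq T_-$, then the images under $g$ of the
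leaves of $T$ are the leaves of a tree $gT$, and $g=(T,gT)$. The map $T\mapsto gT$
is an isomorphism, with respect to inclusion, from the set of trees containing
$T_-$ onto the set of trees containing $T_+$.

We will use the following theorem. Expositions of its proof are given in
\cite{KL} and \cite{Juschenko}.

\begin{thm}\cite{OpenAI}\label{T:nonamenable}
The group $F$ is not amenable. That is, there is no left-invariant finitely
additive probability measure defined on all subsets of $F$.
\end{thm}

Let $U$ be the group of integer matrices $u=(u_{xy})_{x,y\in D}$ such that
$u_{xx}=1$, $u_{xy}=0$ for $x>y$, and only finitely many entries off the diagonal
are nonzero. Groups of this kind were introduced by McLain \cite{McLain}. For
$x<y$, let $e_{xy}\in U$ be the matrix whose only nonzero entry off the diagonal is
a $1$ in position $(x,y)$. For a finite set $S\subset D$, the elements $e_{xy}$ with
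$x,y\in S$ generate a copy $U_S$ of the group of unitriangular integer matrices of
size $|S|$, and $U$ is the direct limit of the nilpotent groups $U_S$. Writing
$[a,b]=aba^{-1}b^{-1}$, the usual presentations of the $U_S$ give
\begin{equation}\label{E:presentation}
U=\left\langle e_{xy}\ (x<y)\ \left|\
\begin{array}{ll}
[e_{xy},e_{yz}]=e_{xz}, & \\
{[e_{xy},e_{zw}]=1} & \mbox{if } y\neq z \mbox{ and } x\neq w
\end{array}\right.\right\rangle .
\end{equation}

Since $F$ preserves the order of $D$, it acts on $U$ by permuting indices. We define
the {\it unitriangular Thompson's group} as
$$
UF=U\rtimes F,\qquad g\,e_{xy}\,g^{-1}=e_{g(x)g(y)} .
$$
Related groups, built from triangular matrices by cloning, appear in \cite{WZ}.
Throughout the paper we put
$$
c=e_{01},\qquad Z=\langle c\rangle\cong\Z .
$$

\begin{prop}\label{P:fp}
The group $UF$ is finitely presented, has no non-abelian free subgroups, and has
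center $Z$.
\end{prop}

\begin{proof}
The finite presentation is obtained as for permutational wreath products
\cite{Cornulier-wreath}. The group $F$ has four orbits on the pairs $x<y$ of $D$.
The stabilizer of a pair is a product of at most three copies of $F$, so it is
finitely generated. Start with a finite presentation of $F$. For one pair $(x,y)$ in
each orbit add a generator $e_{xy}$, together with finitely many relations saying
that it commutes with the stabilizer of $(x,y)$. In the group so obtained, the
formula $e_{g(x)g(y)}=g e_{xy}g^{-1}$ defines an element for every pair, without
ambiguity, and $F$ permutes these elements as it does in $UF$. Each relation in
(\ref{E:presentation}) involves at most four points of $D$, so these relations fall
into finitely many $F$-orbits. Adding one from each orbit gives a finite
presentation of $UF$.

A non-abelian free subgroup of $UF$ would meet the locally nilpotent normal
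subgroup $U$ trivially, and would therefore embed in $F$, which is impossible.

Finally, $c$ is central by (\ref{E:presentation}) and because $F$ fixes $0$ and $1$.
Any central element lies in $U$, since $F$ has trivial center, and its nonzero
entries off the diagonal occupy a finite $F$-invariant set of pairs. The only pair
with a finite orbit is $(0,1)$.
\end{proof}

\section{Orderings and relative property (T)}

\subsection{Some bi-orders}

A subgroup $C$ of a bi-ordered group is {\it convex} if $1<a<b$ and $b\in C$ imply
$a\in C$. The convex subgroups form a chain, and the proper ones have infinite
index. If there is a largest proper convex subgroup, then it is normal and the
quotient embeds in $\R$, by H\"older's theorem. For these facts and the next one,
see \cite{MR}.

\begin{prop}\label{P:extension}
Let $N$ be a normal subgroup of $\Gamma$. Suppose that $\Gamma/N$ is bi-ordered, and
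that $N$ has a bi-order invariant under conjugation by $\Gamma$. Call an element of
$\Gamma$ positive if its image in $\Gamma/N$ is positive, or if it is a positive
element of $N$. This defines a bi-order of $\Gamma$ which extends that of $N$, and
in which $N$ is convex.
\end{prop}

We will need three standard bi-orders. The group $F$ is bi-ordered by looking at
the leftmost slope different from $1$. If $K$ is bi-ordered and $X$ is a totally
ordered set, any group of functions $X\to K$ with well-ordered supports is
bi-ordered by the sign of the first nontrivial value. We call this the {\it
lexicographic} order. Finally, a free group with a totally ordered basis carries
the Magnus ordering, described for instance in \cite[\S2.2]{BGM}. Its definition
uses nothing but the order of the basis, so it is invariant under
order-preserving permutations of the basis.

\begin{prop}\label{P:biorder}
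The group $UF$ is bi-orderable.
\end{prop}

\begin{proof}
Order the pairs $x<y$ of $D$ by setting $(x,y)\prec(x',y')$ if $y<y'$, or if $y=y'$
and $x>x'$. This total order is $F$-invariant, and for $x<y<z$ the pair $(x,z)$ comes
after both $(x,y)$ and $(y,z)$. The {\it leading position} of $u\in U\setminus\{1\}$
is the first pair at which $u$ has a nonzero entry, and we call $u$ positive if
that entry is positive.

We have
$$
(uv)_{xz}=u_{xz}+v_{xz}+\sum_{x<y<z}u_{xy}v_{yz},
$$
and the last sum vanishes unless $(x,z)$ comes after the leading positions of both
$u$ and $v$. Hence a product of positive elements is positive, and for $u\neq1$
exactly one of $u$ and $u^{-1}$ is positive. An entry of $u-1$ in position $(x,y)$
contributes to $vuv^{-1}-1=v(u-1)v^{-1}$ only in positions $(x',y')$ with $x'\le x$
and $y'\ge y$. These come after $(x,y)$, except for $(x,y)$ itself, where the
contribution is unchanged. So conjugation in $U$ preserves the leading position
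and the leading entry. We have thus defined a bi-order of $U$. It is
$F$-invariant, and Proposition~\ref{P:extension} applies.
\end{proof}

\subsection{Rigid subsets}

A general reference for this subsection is \cite{BHV}. Let $\Gamma$ be a countable
group and $\pi$ a unitary representation of $\Gamma$. A sequence of unit vectors
$\xi_n$ is {\it almost invariant} if $\|\pi(g)\xi_n-\xi_n\|\to0$ for every
$g\in\Gamma$. For a subgroup $N$, the pair $(\Gamma,N)$ has {\it relative property}
(T) if every unitary representation of $\Gamma$ with an almost invariant sequence
has a nonzero vector fixed by $N$. The group $\Gamma$ has the {\it Haagerup property}
if it has a unitary representation with an almost invariant sequence whose matrix
coefficients vanish at infinity. This is clearly incompatible with relative
property (T) with respect to an infinite subgroup.

It is convenient to work with subsets, as in \cite{Cornulier-relative}. We say that
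$Y\subset\Gamma$ is {\it rigid} in $\Gamma$ if
$$
\sup_{y\in Y}\|\pi(y)\xi_n-\xi_n\|\longrightarrow 0
$$
for every unitary representation $\pi$ of $\Gamma$ and every almost invariant
sequence $\xi_n$.

\begin{lem}\label{L:rigid}
\begin{enumerate}
\item Finite sets, subsets of rigid sets, and products $Y_1\cdots Y_k$ of rigid sets
are rigid.
\item A set which is rigid in a subgroup of $\Gamma$ is rigid in $\Gamma$.
\item If a subgroup $N$ is rigid in $\Gamma$, then $(\Gamma,N)$ has relative property
{\rm (T)}.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the inequality
$\|\pi(ab)\xi-\xi\|\le\|\pi(a)\xi-\xi\|+\|\pi(b)\xi-\xi\|$, and (2) by restricting
representations. For (3), choose $n$ so that the orbit $\pi(N)\xi_n$ lies within
distance $1/2$ of $\xi_n$. The vector of least norm in its closed convex hull is
nonzero and fixed by $N$.
\end{proof}

The next observation shows that some non-amenable group has to play the role of
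$F$ in any example.

\begin{prop}\label{P:amenable}
Let $\Gamma$ be a countable bi-ordered group and $N\neq1$ a normal subgroup such that
$(\Gamma,N)$ has relative property {\rm (T)}. Then $\Gamma/N$ is not amenable.
\end{prop}

\begin{proof}
Consider the representation $\bigoplus_C\ell^2(\Gamma/C)$, where $C$ runs over the
proper convex subgroups of $N$. Each $C$ has infinite index in $N$, so there is no
nonzero $N$-fixed vector. Supposing that $\Gamma/N$ is amenable, we will find an
almost invariant sequence, which is a contradiction.

If there is a largest such $C$, it is normal in $\Gamma$ and $N/C$ is abelian. Then
$\Gamma/C$ is amenable, and $\ell^2(\Gamma/C)$ contains the required sequence.

Otherwise $N$ is the union of the chain of subgroups $C$. Let $S\subset\Gamma$ be
finite, and let $E\subset\Gamma$ be a set of representatives of a F{\o}lner set for
$S$ in $\Gamma/N$. Choose $C$ containing the finite set $N\cap E^{-1}SE$. For
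$a,b\in E$ and $s\in S$, the equality $saN=bN$ implies $saC=bC$. So the image of $E$
in $\Gamma/C$ is an equally good F{\o}lner set. The normalized characteristic
functions of such sets give the sequence.
\end{proof}

\section{The main theorem}

We first prove that $Z$ is rigid in $UF$. Let $A\subset U$ be the subgroup of
matrices whose nonzero entries off the diagonal lie in the last column. It is free
abelian with basis $\{e_{x1};\ x<1\}$, and it is normal in $UF$. Let $\widehat A$ be
the compact group of homomorphisms $\chi:A\to\R/\Z$, on which $UF$ acts by
$(g\chi)(a)=\chi(g^{-1}ag)$. We write
$$
\chi_x=\chi(e_{x1})\quad\mbox{for } x<1,\qquad\mbox{and by convention}\quad
\chi_1=\tfrac12 .
$$
For $\theta\in\R/\Z$, let $|\theta|\in[0,\frac12]$ be its distance to $0$.

For $g\in F$ and $x\in D$ we have
\begin{equation}\label{E:F-action}
(g\chi)_{g(x)}=\chi_x .
\end{equation}
If $w<x<1$ and $u=e_{wx}$, then $u$ commutes with $e_{w1}$, and
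$ue_{x1}u^{-1}=e_{x1}e_{w1}$. Hence, for $k\in\Z$,
\begin{equation}\label{E:U-action}
(u^{-k}\chi)_w=\chi_w,\qquad (u^{-k}\chi)_x=\chi_x+k\chi_w .
\end{equation}

Let us say that $\chi$ {\it doubles} on an interval $[w,x]$, where $w<x$ are in $D$, if
$$
0<2|\chi_w|\le|\chi_x| ,
$$
and that it doubles on a tree if it doubles on each of its leaves.

\begin{lem}\label{L:tree}
There is a Borel map $\varphi:\widehat A\to F$ with the following property. If
$g=(T_-,T_+)\in F$ and $\chi$ doubles on $T_-$, then $\varphi(g\chi)=g\,\varphi(\chi)$.
\end{lem}

\begin{proof}
If $\chi$ doubles on a tree with $m$ leaves, then going through the leaves from left
to right gives
$$
0<2^m|\chi_0|\le|\chi_1|=\tfrac12 .
$$
This bounds $m$ in terms of $\chi$, so $\chi$ doubles on finitely many trees. If it
doubles on two trees, it doubles on their union, since each leaf of the union is a
leaf of one of them. Therefore, if $\chi$ doubles on some tree, there is a largest
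tree $T(\chi)$ on which it doubles.

For each $m$ fix a tree $R_m$ with $m$ leaves. Define $\varphi(\chi)=(R_m,T(\chi))$,
where $m$ is the number of leaves of $T(\chi)$, and put $\varphi(\chi)=1$ if $\chi$
doubles on no tree. There are countably many trees, and doubling on a given tree is
a Borel condition, so $\varphi$ is Borel.

Now suppose that $\chi$ doubles on $T_-$. By (\ref{E:F-action}), $\chi$ doubles on a
tree $T\supseteq T_-$ if and only if $g\chi$ doubles on $gT$. In particular $g\chi$
doubles on $T_+$. Thus $T(\chi)\supseteq T_-$ and $T(g\chi)\supseteq T_+$. As
$T\mapsto gT$ is an isomorphism between the trees containing $T_-$ and those
containing $T_+$, it follows that $T(g\chi)=gT(\chi)$. Hence $g=(T(\chi),T(g\chi))$,
and composing with $\varphi(\chi)=(R_m,T(\chi))$ gives
$g\,\varphi(\chi)=(R_m,T(g\chi))=\varphi(g\chi)$.
\end{proof}

\begin{lem}\label{L:doubling}
Let $\mu_n$ be Borel probability measures on $\widehat A$ such that:
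\begin{enumerate}
\item[(a)] $\mu_n\{\chi_0=0\}=0$ for every $n$;
\item[(b)] $\mu_n\{|\chi_x|>\delta\}\to0$ for every $x<1$ in $D$ and every $\delta>0$;
\item[(c)] $\mu_n(gB)-\mu_n(B)\to0$ for every $g\in UF$ and every Borel set $B$.
\end{enumerate}
Then $\mu_n\{\chi \mbox{ doubles on } T\}\to1$ for every tree $T$.
\end{lem}

\begin{proof}
We claim that, for all $w<x$ in $D$,
\begin{equation}\label{E:claim}
\mu_n\{|\chi_x|<2|\chi_w|\}\longrightarrow0 .
\end{equation}
If $x=1$, this is (b) with $\delta=1/4$. Suppose that $x<1$, and let $u=e_{wx}$. Fix
an integer $M\ge1$ and put
$$
B=\left\{\chi;\ |\chi_x|<2|\chi_w|,\ \ |\chi_w|\le\frac1{8M}\right\}.
$$
The sets $u^{4k}B$, for $0\le k<M$, are pairwise disjoint. Indeed, let $\chi$ belong to
$u^{4k}B$ and to $u^{4l}B$. By (\ref{E:U-action}) we have $|\chi_w|\le 1/(8M)$, and both
$|\chi_x+4k\chi_w|$ and $|\chi_x+4l\chi_w|$ are smaller than $2|\chi_w|$. Since
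$4|k-l|\,|\chi_w|\le\frac12$, we obtain
$$
4|k-l|\,|\chi_w|=|4(k-l)\chi_w|<4|\chi_w| ,
$$
which forces $k=l$. By (c), it follows that $\limsup\mu_n(B)\le1/M$. By (b), the
upper limit in (\ref{E:claim}) is then at most $1/M$ as well. As $M$ is arbitrary,
the claim is proved.

Next, $\mu_n\{\chi_w=0\}\to0$ for every $w\in D$. For $w=0$ this is (a), and for $w>0$ it
follows from (a) and from (\ref{E:claim}) applied to the pair $0<w$. Together with
(\ref{E:claim}), this shows that $\chi$ doubles on any given interval $[w,x]$ with
probability tending to $1$. A tree has finitely many leaves, and the lemma
follows.
\end{proof}

\begin{thm}\label{T:UF}
The group $UF$ is finitely presented and bi-orderable, and its center $Z\cong\Z$ is
rigid. In particular $(UF,Z)$ has relative property {\rm (T)}, and $UF$ does not have
the Haagerup property.
\end{thm}

\begin{proof}
By Propositions \ref{P:fp} and \ref{P:biorder}, only the rigidity has to be proved.
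Let $\pi$ be a unitary representation of $UF$ with an almost invariant sequence
$\xi_n$. Let $P$ be the orthogonal projection onto the orthogonal complement of the
vectors fixed by $c$. Since $\|\pi(c^k)\xi_n-\xi_n\|\le2\|P\xi_n\|$ for all $k$, it is
enough to show that $\|P\xi_n\|\to0$.

Suppose not. As $c$ is central, $P$ commutes with $\pi$, so a subsequence of the
vectors $P\xi_n/\|P\xi_n\|$ is almost invariant. Restricting to the image of $P$, we
may therefore assume that $\pi(c)$ fixes no nonzero vector.

Let $E$ be the projection-valued measure on $\widehat A$ given by the spectral
theorem for $\pi|_A$, so that $\pi(a)=\int \exp(2\pi i\chi(a))\,dE(\chi)$. It satisfies
$\pi(g)E(B)\pi(g)^{-1}=E(gB)$ for $g\in UF$. The probability measures
$\mu_n(B)=\|E(B)\xi_n\|^2$ fulfil the hypotheses of Lemma~\ref{L:doubling}. Condition
(a) holds because $E\{\chi_0=0\}$ is the projection onto the vectors fixed by $c$.
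Conditions (b) and (c) follow from
$$
\int|\exp(2\pi i\chi_x)-1|^2\,d\mu_n=\|\pi(e_{x1})\xi_n-\xi_n\|^2
$$
and
$$
|\mu_n(gB)-\mu_n(B)|\le2\|\pi(g)\xi_n-\xi_n\| .
$$

Let $\varphi$ be the map of Lemma~\ref{L:tree}, and define probability measures on $F$
by $\nu_n(Y)=\mu_n(\varphi^{-1}(Y))$. Take $g=(T_-,T_+)\in F$ and $Y\subset F$. If $\chi$
doubles on $T_-$, then $\varphi(g\chi)\in gY$ if and only if $\varphi(\chi)\in Y$. So the
sets $g^{-1}\varphi^{-1}(gY)$ and $\varphi^{-1}(Y)$ differ only by characters which do
not double on $T_-$. By Lemma~\ref{L:doubling} and (c),
$$
\nu_n(gY)-\nu_n(Y)\longrightarrow0 .
$$
The limit of $\nu_n(Y)$ along a free ultrafilter is then a left-invariant finitely
additive probability measure on the subsets of $F$. This contradicts
Theorem~\ref{T:nonamenable}.
\end{proof}

\begin{cor}\label{C:nilpotent}
Every finitely generated subgroup of $U$ is rigid in $UF$. Hence every finitely
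generated torsion-free nilpotent group is isomorphic to a subgroup $H$ of $UF$ such
that $(UF,H)$ has relative property {\rm (T)}.
\end{cor}

\begin{proof}
Let $x<y$. The matrices supported in $[x,y]$ generate, together with $F_{[x,y]}$, a
copy of $UF$ with center $\langle e_{xy}\rangle$. So $\langle e_{xy}\rangle$ is rigid in
$UF$. Each $U_S$ is a product of finitely many of these cyclic groups, so it is rigid
by Lemma~\ref{L:rigid}. The last statement follows from the classical fact that a
finitely generated torsion-free nilpotent group embeds in a group of unitriangular
integer matrices.
\end{proof}

To pass to arbitrary subgroups, we will write all their elements as words of
bounded length in the powers of $c$ and two further elements. The device of storing
a countable group in sparsely supported elements of a wreath product, and
recovering it by commutators, is due to B.~H. Neumann and H. Neumann \cite{NN}. The
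following lemma is also classical.

\begin{lem}\label{L:commutators}
Every countable bi-ordered group embeds, preserving the order, in a countable
bi-ordered group in which every element is a commutator.
\end{lem}

\begin{proof}
Let $H$ be countable and bi-ordered. The functions $a:\Z\to H$ which are trivial near
$-\infty$ and constant near $+\infty$ form a countable group, which we order
lexicographically. Let $W(H)$ be its semidirect product with $\langle t\rangle\cong\Z$,
where $(tat^{-1})(n)=a(n-1)$. It is bi-ordered by Proposition~\ref{P:extension}, and it
contains the ordered group $H$ as the group of functions supported at $0$. If $a$ takes
the value $h$ for $n\ge0$ and is trivial for $n<0$, then $[a,t]=h$. So the union of the
chain $H\subset W(H)\subset W(W(H))\subset\cdots$ is as required.
\end{proof}

\begin{thm}\label{T:main}
Let $H$ be a countable bi-ordered group. There are a finitely generated bi-ordered
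group $\Gamma$, a normal convex subgroup $N$ of $\Gamma$, and an order-preserving
embedding of $H$ in $N$, such that $N$ is rigid in $\Gamma$. In particular, $(\Gamma,N)$
and $(\Gamma,H)$ have relative property {\rm (T)}.
\end{thm}

\begin{proof}
Write $G=UF$, with the bi-order of Proposition~\ref{P:biorder}, and let $K\supset H$ be
given by Lemma~\ref{L:commutators}. The group $G$ acts on the group $K^G$ of all
functions $G\to K$ by $(g\cdot a)(p)=a(g^{-1}p)$. Let $N$ be the subgroup of finitely
supported functions. It is countable and normal in $K^G\rtimes G$, and its
lexicographic order is invariant under conjugation by $K^G\rtimes G$. We embed $H$ in
$N$ as a group of functions supported at the identity. This preserves the order.

We begin by storing $N$ in two elements of $K^G$. List the elements of $N$ as
$h_1,h_2,\ldots$, with repetitions allowed. Working one coordinate at a time, write
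$h_n=[a_n,b_n]$, where $a_n,b_n\in N$ are supported in a finite nonempty set
$S_n\subset G$. Given integers $r_n$, put
$$
X_n=c^{-r_n}S_n,\qquad Y_n=c^{r_n}S_n,\qquad
E_{l,m}=Y_lX_m^{-1}=c^{r_l+r_m}S_lS_m^{-1},
$$
where we have used that $c$ is central. Notice that $gX_m$ meets $Y_l$ if and only if
$g\in E_{l,m}$. We choose $r_1,r_2,\ldots$ successively, so that:
\begin{enumerate}
\item[(i)] $X_n\cap X_m=\emptyset$ and $Y_n\cap Y_m=\emptyset$ for $m<n$;
\item[(ii)] $E_{l,m}\cap E_{l',m'}=\emptyset$ whenever $\max(l',m')<\max(l,m)=n$;
\item[(iii)] $c^{2r_n}\notin E_{n,m}\cup E_{m,n}$ for $m<n$.
\end{enumerate}
This is possible. Once $r_1,\ldots,r_{n-1}$ are fixed, the conditions only ask
$c^{r_n}$ and $c^{2r_n}$ to avoid a finite subset of $G$, and $c$ has infinite order.

Let $X=\bigcup X_n$ and $Y=\bigcup Y_n$. By (i), there are functions $a,b\in K^G$,
supported in $X$ and $Y$ respectively, such that $a$ agrees with $c^{-r_n}\cdot a_n$ on
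$X_n$ and $b$ agrees with $c^{r_n}\cdot b_n$ on $Y_n$, for every $n$. By (ii), each
$g\in G$ lies in finitely many of the sets $E_{l,m}$, so $gX\cap Y$ is finite. It follows
that
\begin{equation}\label{E:finite}
[g\cdot a,\ g'\cdot b]\in N\qquad\mbox{for all } g,g'\in G .
\end{equation}
The element $c^{2r_n}$ lies in $E_{n,n}$, and by (ii) and (iii) it lies in no other
$E_{l,m}$. Hence $c^{2r_n}X\cap Y=Y_n$, that is, $c^{r_n}X\cap c^{-r_n}Y=S_n$. On $S_n$ the
functions $c^{r_n}\cdot a$ and $c^{-r_n}\cdot b$ agree with $a_n$ and $b_n$, and at any other
point one of them is trivial. Therefore
\begin{equation}\label{E:recover}
[c^{r_n}\cdot a,\ c^{-r_n}\cdot b]=h_n .
\end{equation}

The supports of $a$ and $b$ need not be well-ordered, so we cannot order the group
generated by their translates lexicographically. We take a cover of it instead.
Let $\Phi$ and $\Psi$ be the free groups with bases $\{x_g\}_{g\in G}$ and
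$\{y_g\}_{g\in G}$, on which $G$ acts by left translation of the indices. The group
$$
L=(\Phi*\Psi)\rtimes G
$$
is generated by $G$, $x_1$ and $y_1$, so it is finitely generated. Put
$Q=(\Phi\times\Psi)\rtimes G$. The action of $G$ preserves the Magnus orderings of $\Phi$
and $\Psi$ defined by the order of $G$, so $Q$ is bi-orderable by
Proposition~\ref{P:extension}. Consider the homomorphisms
$$
\alpha:L\longrightarrow K^G\rtimes G,\qquad \beta:L\longrightarrow Q,
$$
where $\beta$ is the natural projection, and $\alpha$ is the identity on $G$ and sends
$x_g$ to $g\cdot a$ and $y_g$ to $g\cdot b$. We define $\Gamma$ to be the image of
$(\alpha,\beta)$ in $(K^G\rtimes G)\times Q$. It is finitely generated and contains a copy
of $G$.

The kernel of $\beta$ is the normal closure of the commutators $[x_g,y_{g'}]$. By
(\ref{E:finite}) we have $\alpha(\ker\beta)\subset N$, and by (\ref{E:recover}) equality
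holds. So the projection to the second factor gives an exact sequence
$$
1\longrightarrow N\longrightarrow\Gamma\longrightarrow Q\longrightarrow1 ,
$$
where $N$ is identified with $N\times\{1\}$. The group $\Gamma$ acts on $N$ through
$K^G\rtimes G$, so it preserves the order of $N$. By Proposition~\ref{P:extension},
$\Gamma$ has a bi-order which extends that of $N$ and in which $N$ is convex.

Finally, let $x$ and $y$ be the images of $x_1$ and $y_1$ in $\Gamma$. By
(\ref{E:recover}), in $\Gamma$ we have
$$
h_n=[c^{r_n}xc^{-r_n},\ c^{-r_n}yc^{r_n}],
$$
the second coordinate of this commutator being trivial. Hence
$$
N\subset Z\,x\,Z\,y\,Z\,x^{-1}Z\,y^{-1}Z .
$$
By Theorem~\ref{T:UF} and Lemma~\ref{L:rigid}, the set on the right is rigid in
$\Gamma$, and so is $N$.
\end{proof}

Applying the theorem repeatedly and taking the union, we obtain the following.

\begin{cor}
Every countable bi-ordered group embeds, preserving the order, in a countable
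bi-ordered group which has relative property {\rm (T)} with respect to each of its
finitely generated subgroups.
\end{cor}

An abelian group can be made central, by a simpler construction modelled on
P.~Hall's center-by-metabelian groups \cite{Hall}.

\begin{thm}\label{T:central}
Every countable torsion-free abelian group $C$ is a central subgroup of a finitely
generated bi-orderable group $\Gamma$, without non-abelian free subgroups, such that
$(\Gamma,C)$ has relative property {\rm (T)}.
\end{thm}

\begin{proof}
Let $G=UF$, and choose a function $\lambda:G\to C$ with $\lambda(Z)=C$. Let
$B:\Z[G]\times\Z[G]\to C$ be the bilinear map given by $B(g,h)=\lambda(g^{-1}h)$ for
$g,h\in G$. The set $M=C\times\Z[G]\times\Z[G]$, with the product
$$
(z,u,v)(z',u',v')=(z+z'+B(u,v'),\,u+u',\,v+v'),
$$
is a nilpotent group. Since $B$ is invariant under left translation, $G$ acts on $M$
by translating the last two coordinates. Let $\Gamma=M\rtimes G$. It has no non-abelian
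free subgroups, by Proposition~\ref{P:fp}. The subgroup $C$ is central and orderable,
and $\Gamma/C$ is the wreath product $\Z^2\wr G$. Two applications of
Proposition~\ref{P:extension} show that $\Gamma$ is bi-orderable.

Put $x=(0,1,0)$ and $y=(0,0,1)$, where $1$ is the identity of $G$. Then
$[x,gyg^{-1}]=\lambda(g)$ for $g\in G$. So $\Gamma$ is generated by $G$, $x$ and $y$, and
$C\subset xZyZx^{-1}Zy^{-1}Z$. Hence $C$ is rigid, by Theorem~\ref{T:UF} and
Lemma~\ref{L:rigid}.
\end{proof}

Theorem~\ref{T:main} applies in particular to free groups, to $F$, to the pure braid
groups and to $BF$, with any of their bi-orders, and the quotient $\Gamma/N=Q$ is the
same in all cases. The groups $\Gamma$ of Theorems \ref{T:main} and \ref{T:central} are
only claimed to be finitely generated. Observe also that the appeal to
Theorem~\ref{T:nonamenable} cannot be avoided in Theorem~\ref{T:UF}: if $F$ were
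amenable, then $UF/Z$ would be amenable, and Proposition~\ref{P:amenable} would
apply. So relative property (T) for $(UF,Z)$ is equivalent to the non-amenability
of $F$.

\end{document}
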